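\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,tikz-cd}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rto}{\rightarrowtail}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\An}{\mathsf{An}}

\begin{document}
\title{Concurrency Theorems for Non-linear Rewriting with Arbitrary Matches and Context Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Concurrency Theorems with Arbitrary Matches and Context Types}
\institute{}
\maketitle

\begin{abstract}
Behr, Harmer and Krivine proved a concurrency theorem for non-linear sesqui-pushout (SqPO) rewriting in quasi-topoi, for matches that are regular monomorphisms. We remove the restriction on the matches of the steps being composed, and we extend the theorem to all PBPO$^+$ rules, which may also constrain, copy and delete the context of a match. In every quasi-topos, the derivations along a finite sequence of rules correspond bijectively to the single steps along a canonical family of composite rules, and composition is associative. SqPO and AGREE rules are each closed under composition, also in the presence of nested application conditions. We show that local Cartesian closure is necessary for the construction, and that the composite rules cannot in general be allowed arbitrary or merely monic matches. Finally, for non-linear double-pushout (DPO) rewriting, synthesis and analysis hold in every quasi-topos, and they are mutually inverse if and only if the quasi-topos is rm-adhesive.
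\end{abstract}

\section{Introduction}

A concurrency theorem replaces consecutive rewriting steps by one step along a composite rule, chosen from a family that does not depend on the object being rewritten. For sesqui-pushout (SqPO) rewriting~\cite{sqpo} with rules that both clone and merge, such a theorem is due to Behr, Harmer and Krivine~\cite{bhk21}. It holds in quasi-topoi, for matches that are regular monomorphisms, and it is stated as a bijection when the quasi-topos is finitary. The same paper treats non-linear double-pushout (DPO) rewriting in rm-adhesive categories.

This leaves out two kinds of rewriting. First, SqPO semantics is defined for any match that has a final pullback complement (FPC), whereas for simple graphs even an injective homomorphism need not be a regular monomorphism. Second, an SqPO rule has no control over the context of its match. For example, a clone always inherits all the incident context edges. AGREE~\cite{agree} and PBPO$^+$~\cite{pbpo} provide this control. In PBPO$^+$ the whole host object is mapped to a \emph{context type}, which prescribes what is permitted, copied or deleted. In quasi-topoi, and with regular monic matching, PBPO$^+$ models AGREE, PBPO and DPO rewriting~\cite{pbpo}.

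In this paper, we prove a bijective concurrency theorem for arbitrary PBPO$^+$ rules in an arbitrary quasi-topos, for any number of steps and with no monicity or finiteness assumption (Theorem~\ref{thm:main}). We also prove associativity (Theorem~\ref{thm:assoc}). From this we derive concurrency theorems for SqPO rewriting along arbitrary matches, for AGREE rewriting, and for non-linear rules with nested application conditions (Theorem~\ref{thm:sqpo}). The SqPO theorem of~\cite{bhk21} is a special case. Propositions~\ref{prop:nec} and~\ref{prop:sharp} show that the remaining restrictions are needed. Theorem~\ref{thm:dpo} determines exactly the quasi-topoi in which the DPO theorem of~\cite{bhk21} is true.

The proof uses two constructions. Every derivation has a \emph{core}, the least regular subobject of its first object on which it can be carried out. The core gives the span of the composite rule. Among all extensions of a derivation to a larger object there is a \emph{universal} one, built from dependent products. This gives the context type of the composite rule.

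\medskip
\noindent\textbf{Related work }
The closest work is the sequel~\cite{bhk23} to~\cite{bhk21}, which derives concurrency and associativity theorems from axioms on double categories and verifies them for DPO and SqPO semantics with matches in a class of monomorphisms. It also covers categories that are not quasi-topoi, which we do not. Linear SqPO rules were treated in~\cite{behr19}, and linear rules with nested conditions in~\cite{ehl,bk}. For reversible SqPO rewriting, conditions are shifted over non-linear rules in~\cite{rev}. For rules that act on their context, parallelism was studied in~\cite{agreepar} and rule composition for a DPO variant in~\cite{loewe}. We know of no earlier concurrency theorem for general AGREE or PBPO$^+$ rules.

Several of our tools have precedents. Our minimal derivations generalize Behr's tracelets~\cite{tracelets}, and cores give a direct description of the ``backpropagation'' of~\cite{bhk21}. Universal contexts are a variant of partial products~\cite{dt}, and dependent products play a similar part in the composition of polynomial functors~\cite{gk}. The reduction of arbitrary matches to quotient rules is an idea from DPO rewriting~\cite{hmp}. Theorem~\ref{thm:dpo} relies on the characterization of rm-adhesivity in~\cite{jls,gl}, and its proof uses two diagrams that occur in~\cite{gl}.

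\section{Quasi-topoi}\label{sec:qt}

\begin{definition}[\cite{jls}]
A \emph{quasi-topos} is a locally Cartesian closed category with finite limits, finite colimits and a classifier $\Omega$ for regular subobjects.
\end{definition}

Examples are $\mathbf{Set}$, the category $\mathbf{Graph}$ of directed multigraphs, and the category $\mathbf{SGraph}$ of directed simple graphs, i.e., sets with a binary relation. Unless stated otherwise, $\bfC$ is a quasi-topos with chosen pullbacks and pushouts. We write $\cM$ for its class of regular monomorphisms and draw these as $\rto$. We use the following standard facts (see~\cite[A2.6]{elephant}, \cite{gl} and~\cite[Sec.~2]{bhk21}).
\begin{itemize}
\item Each pullback functor $f^*$ has a right adjoint $\Pi_f$, and these adjoints commute with pullback (the Beck--Chevalley condition). Hence finite colimits and epimorphisms are stable under pullback. If $f$ is monic, the counit $f^*\Pi_f\to\id$ is invertible.
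\item $\cM$ is stable under composition, pullback and pushout. Pushouts along $\cM$-morphisms are pullbacks. If $gf\in\cM$ and $g$ is monic, then $f\in\cM$.
\item Each morphism factors, essentially uniquely, as an epimorphism followed by an $\cM$-morphism, its \emph{$\cM$-image}. Hence $\cM$-subobjects have finite joins $\vee$, and these are stable under pullback.
\item There is an $\cM$-partial map classifier $(T,\eta)$: for $m:A\rto X$ and $f:A\to B$, exactly one morphism $X\to T(B)$ makes $(m,f)$ a pullback of $\eta_B:B\rto T(B)$.
\item The FPC of $K\to I\xrightarrow{m}X$ exists iff the counit $m^*\Pi_mK\to K$ is invertible, and it is then $\Pi_mK$~\cite[Thm.~4.4]{dt}. If $K\to D\to X$ is this FPC and $L\to E\to D$ is an FPC of $L\to K\to D$, then $L\to E\to X$ is an FPC of $L\to I\to X$ (horizontal composition, \cite[App.~A]{bhk21}).
\end{itemize}

\begin{definition}
A morphism $h:X'\to X$ is \emph{invertible over} $m:I\to X$ if the projection $X'\times_XI\to I$ is an isomorphism. There is then exactly one $m':I\to X'$ with $hm'=m$, called the \emph{lift} of $m$, and it is a pullback of $m$.
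\end{definition}

In this situation $h$ is invertible over every morphism that factors through $m$, and a composite $hh'$ is invertible over $m$ iff $h'$ is invertible over $m'$. A monomorphism $h$ is invertible over $m$ iff $m$ factors through $h$.

The next two lemmata take the place of the van Kampen property. We write $\Eq(x,y)$ for an equalizer.

\begin{lemma}\label{lem:factor}
Let $H=P+_KD$ be a pushout along $K\rto D$. A morphism $w:W\to H$ factors through $P\rto H$ iff $W\times_HD\to D$ factors through $K\rto D$.
\end{lemma}
\begin{proof}
The condition is necessary because the pushout is a pullback. Conversely, it makes $w^*K\to w^*D$ invertible. By stability, $w^*P\to W$ is a pushout of this morphism, so it is invertible too. \qed
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $q:D\to O+_KD$ be a leg of any pushout, and let $K\to D$ factor through $E\rto D$. If $x,y:W\to D$ satisfy $qx=qy$, then $W=\Eq(x,y)\vee(x^*E\cap y^*E)$.
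\end{lemma}
\begin{proof}
Let $R\rto D\times D$ be the join of the diagonal and $E\times E$, and let $g:D\to\Omega^D$ be the transpose of its classifying map. Since $R\cap(E\times D)=E\times E$, the restriction of $g$ to $E$ factors through the terminal object. So $g$ and a constant morphism $O\to\Omega^D$ form a cocone, and $g$ factors through $q$. Thus $gx=gy$, whence $\langle x,y\rangle^*R=\langle y,y\rangle^*R=W$. By stability of joins, $\langle x,y\rangle^*R$ is the join in the statement. \qed
\end{proof}

\section{Non-linear rewriting with context types}\label{sec:rew}

As in~\cite{bhk21}, rules are read from right to left, with input $I$ and output $O$.

\begin{definition}[\cite{pbpo}]\label{def:rule}
\emph{PBPO$^+$ rewriting semantics}:
\begin{itemize}
\item A \emph{rule} $\rho$ consists of a span $O\leftarrow K\xrightarrow{i}I$ and morphisms $t:I\to I'$, $i':K'\to I'$ and $K\to K'$ that exhibit $K$ as $I\times_{I'}K'$. The object $I'$ is the \emph{context type}. None of these morphisms has to be monic.
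\item A \emph{match} of $\rho$ into $X$ is a morphism $\alpha:X\to I'$ that is invertible over $t$. The lift $m_\alpha:I\to X$ of $t$ is its \emph{occurrence}. The set of matches is $\Mat_\rho(X)$.
\item The \emph{step} along $\alpha$ is the following diagram, in which the two squares on the right are pullbacks and the one on the left is a pushout. Its middle row is the \emph{span of the step}.
\end{itemize}
\begin{equation}
\begin{tikzcd}[row sep=small]
O\ar[d] & K\ar[l]\ar[r,"i"]\ar[d] & I\ar[d,"m_\alpha"]\\
\rho_\alpha(X) & \bar X\ar[l]\ar[r]\ar[d] & X\ar[d,"\alpha"]\\
& K'\ar[r,"i'"'] & I'
\end{tikzcd}
\end{equation}
\end{definition}

A rule is \emph{AGREE-type} if $t=\eta_I$. Its matches then correspond bijectively to their occurrences, which are all the $\cM$-morphisms $m:I\rto X$, and its steps are those of~\cite{agree}. It is \emph{SqPO-type} if moreover its pullback square is an FPC, i.e., $K'=\Pi_{\eta_I}K$. In that case $\bar X=\Pi_mK$ by Beck--Chevalley. So SqPO-type rules are just spans, with the semantics of~\cite{bhk21}.

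\subsection{Derivations and their restrictions}

Fix a sequence of rules $\vec\rho=(\rho_n,\dots,\rho_1)$. A \emph{derivation} from $X=X_0$ is a sequence $d$ of matches $\alpha_j\in\Mat_{\rho_j}(X_{j-1})$, where $X_j\leftarrow\bar X_{j-1}\to X_{j-1}$ is the span of the $j$th step. We write $m_j$ for the $j$th occurrence and $\Der_{\vec\rho}(X)$ for the set of derivations. The composite of the first $j$ spans is $X_j\leftarrow Y_j\to X_0$, where
\begin{equation}\label{eq:track}
Y_0=X_0,\qquad Y_j=\bar X_{j-1}\times_{X_{j-1}}Y_{j-1}\cong K_j'\times_{I_j'}Y_{j-1}.
\end{equation}
For $j=n$ we call it the \emph{track} of $d$.

Let $h:X'\to X$, and suppose that $\alpha_1h$ is a match, i.e., that $h$ is invertible over $m_1$. The step along $\alpha_1h$ has $\bar X_0'=h^*\bar X_0$, and the projection $\bar h:\bar X_0'\to\bar X_0$ commutes with the morphisms from $K_1$. It induces $h_1:X_1'\to X_1$, and pushout decomposition gives
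\begin{equation}\label{eq:po}
X_1=X_1'+_{\bar X_0'}\bar X_0 .
\end{equation}
If $\alpha_2h_1$ is a match, we obtain $h_2$ in the same way, and so on. If this succeeds for all $n$ steps, we say that $h^*d\in\Der_{\vec\rho}(X')$ \emph{is defined}. Its matches are the $\alpha_jh_{j-1}$, with $h_0=h$. In that case $(hh')^*d$ is defined iff $h'^*(h^*d)$ is, and the two are equal.

An $\cM$-subobject $s:S\rto X$ \emph{supports} $d$ if $\mu=s^*d$ is defined, and we then say that $d$ \emph{extends} $\mu$ along $s$. By~\eqref{eq:po}, all the $s_j:S_j\to X_j$ are in $\cM$. So $s$ supports $d$ iff, for $j=1,\dots,n$ in turn, $m_j$ factors through $s_{j-1}$.

\begin{lemma}\label{lem:res}
Let $d$ have track $X_n\leftarrow Y\to X$, and let $s:S\rto X$ support $d$.
\begin{enumerate}
\item Whenever $h^*d$ is defined, the apex of its track is $h^*Y$.
\item $X_n=S_n+_{s^*Y}Y$.
\item If $h:X'\to X$ is invertible over $s$, with lift $s'$, then $h^*d$ is defined and extends $s^*d$ along $s'$.
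\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:res}.
\end{proof}

\subsection{Cores, universal contexts and rule composition}

\begin{lemma}\label{lem:core}
Define the \emph{core} of $d$ as the join of the $\cM$-images of the morphisms
\begin{equation}\label{eq:core}
I_j\times_{X_{j-1}}Y_{j-1}\to Y_{j-1}\to X\qquad(j=1,\dots,n).
\end{equation}
An $\cM$-subobject of $X$ supports $d$ iff it contains the core.
\end{lemma}
\begin{proof}
Let $s$ support the first $j-1$ steps. By Lemma~\ref{lem:res}(2) and Lemma~\ref{lem:factor}, $m_j$ factors through $s_{j-1}$ iff $I_j\times_{X_{j-1}}Y_{j-1}\to Y_{j-1}$ factors through $s^*Y_{j-1}$. This holds iff the $j$th morphism~\eqref{eq:core} factors through $s$. \qed
\end{proof}

A derivation from $S$ is \emph{minimal} if its core is $S$. Thus $s^*d$ is minimal iff $s$ represents the core of $d$. An \emph{isomorphism} of derivations $\mu\to\mu'$ is an isomorphism $\sigma$ of their first objects with $\sigma^*\mu'=\mu$.

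\begin{lemma}\label{lem:rigid}
The only automorphism of a minimal derivation is the identity.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:rigid}.
\end{proof}

A derivation may have no extension along a given $s$, or many. The next result classifies all extensions by a single object.

\begin{proposition}\label{prop:univ}
Every $\mu\in\Der_{\vec\rho}(S)$ has a \emph{universal context}, that is, an extension $u\in\Der_{\vec\rho}(Z)$ along some $z:S\rto Z$ with the following property. For every extension $d$ of $\mu$ along any $s:S\rto X$, there is exactly one $g:X\to Z$ that is invertible over $z$ with lift $s$ and satisfies $g^*u=d$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:univ}.
\end{proof}

The property determines $(Z,z,u)$ up to a unique isomorphism.

\begin{definition}\label{def:comp}
Let $\Min(\vec\rho)$ contain one minimal derivation from each isomorphism class. Let $\mu\in\Min(\vec\rho)$ have track $O_\mu\leftarrow K_\mu\to S_\mu$ and universal context $(Z_\mu,z_\mu,u_\mu)$, and let $Y_\mu$ be the apex of the track of $u_\mu$. The \emph{composite rule} $\rho_\mu$ is
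\begin{equation}
\begin{tikzcd}[row sep=small]
O_\mu & K_\mu\ar[l]\ar[r]\ar[d,tail] & S_\mu\ar[d,tail,"z_\mu"]\\
& Y_\mu\ar[r] & Z_\mu
\end{tikzcd}
\end{equation}
The square is a pullback by Lemma~\ref{lem:res}(1). Since $z_\mu\in\cM$, all occurrences of $\rho_\mu$ are in $\cM$.
\end{definition}

For an example in $\mathbf{Set}$, take two rules with $O=K=I=\varnothing$. The first has $i':A\to1$, and it replaces $X$ by $X\times A$. The second has $i':\{1\}\to\{0,1\}$, and it keeps an arbitrary subset. The only minimal derivation starts from $\varnothing$. Its composite rule has $Z=2^A$ and $Y=\{(U,a)\mid a\in U\}$, so a match specifies in advance which copies of each element survive. Here all the information is in the context type.

\begin{remark}\label{rem:fin}
In general $\Min(\vec\rho)$ is a class. For finite rules in $\mathbf{Graph}$ or $\mathbf{SGraph}$, it is finite and every $\rho_\mu$ is finite. Indeed, the fibres of $\bar X_{l-1}\to X_l$ have at most $c_l=\max(1,|K_l|)$ elements, where we count vertices and edges in $\mathbf{Graph}$ and only vertices in $\mathbf{SGraph}$. By~\eqref{eq:core}, a core has at most $\sum_j|I_j|\prod_{l<j}c_l$ elements. Moreover, all constructions in Appendix~\ref{app:univ} preserve finiteness.
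\end{remark}

\section{Concurrency theorem for PBPO$^+$ rewriting}

The following theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $\bfC$ be a quasi-topos, $X$ an object, and $\vec\rho=(\rho_n,\dots,\rho_1)$ any sequence of rules.
\begin{enumerate}
\item \textbf{Synthesis:} Every $d\in\Der_{\vec\rho}(X)$ is of the form $g^*u_\mu$, for some $\mu\in\Min(\vec\rho)$ and $g\in\Mat_{\rho_\mu}(X)$.
\item \textbf{Analysis:} For all $\mu\in\Min(\vec\rho)$ and $g\in\Mat_{\rho_\mu}(X)$, the derivation $g^*u_\mu$ is defined, and its track is canonically isomorphic to the span of the step of $\rho_\mu$ along $g$. In particular, the two have isomorphic results.
\item \textbf{Compatibility:} The assignment $(\mu,g)\mapsto g^*u_\mu$ is a bijection
\[
\coprod_{\mu\in\Min(\vec\rho)}\Mat_{\rho_\mu}(X)\;\cong\;\Der_{\vec\rho}(X).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
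\end{proof}

\begin{theorem}[Associativity]\label{thm:assoc}
Let $\vec\rho=(\vec\rho\,'',\vec\tau,\vec\rho\,')$ be a concatenation of sequences of rules, and write $\tau_\nu$ for the composites of $\vec\tau$. There is a bijection
\[
\Min(\vec\rho)\;\cong\coprod_{\nu\in\Min(\vec\tau)}\Min(\vec\rho\,'',\tau_\nu,\vec\rho\,')
\]
under which corresponding composite rules are isomorphic. Hence all bracketings of $\vec\rho$ give the same family of rules, with the same multiplicities.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:assoc}.
\end{proof}

Rules, derivations and universal contexts make sense in any category with finite limits and colimits. But the existence of universal contexts forces local Cartesian closure.

\begin{proposition}\label{prop:nec}
Let $\bfC$ be a category with finite limits and colimits, a classifier for regular subobjects, and a strict initial object $\varnothing$ such that all $\varnothing\to X$ are regular monomorphisms. Then all two-step derivations have universal contexts iff $\bfC$ is a quasi-topos.
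\end{proposition}
\begin{proof}
One direction is Proposition~\ref{prop:univ}. For the other, fix $f:A\to B$ and an object $C$. Take two rules with $O=K=I=\varnothing$, the first with $i'=f$ and the second with $i'=\id_C$. By strictness, every morphism into an object $V$ is invertible over $\varnothing\to V$. So a derivation from $X$ is any pair $(\alpha:X\to B,\ \beta:\alpha^*A\to C)$, and it extends the unique derivation from $\varnothing$. A universal context of the latter is an object $P(C)$ that represents such pairs. For $c:C\to A$, pull back $P(c):P(C)\to P(A)$ along the morphism $B\to P(A)$ given by $(\id_B,\id_A)$. The result represents the pairs for which $c\beta$ is the projection $\alpha^*A\to A$, so it is $\Pi_fC$. \qed
\end{proof}

\section{Concurrency theorem for SqPO and AGREE rewriting}

Let $r=(O\leftarrow K\to I)$ be a span. An arbitrary morphism $m:I\to X$ is \emph{admissible} if the FPC $\bar X$ of $K\to I\to X$ exists. The SqPO step along $m$ then has result $O+_K\bar X$~\cite{sqpo}. For an admissible epimorphism $e:I\to E$, the \emph{quotient rule} $r_e=(O_e\leftarrow K_e\to E)$ is the span of the step along $e$. We take one $e$ for each admissible quotient of $I$.

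\emph{Nested conditions} over an object $P$ are built by negation, disjunction of any family, and $\exists(a,c)$, where $a:P\rto P'$ and $c$ is a condition over $P'$. A morphism $m:P\rto X$ satisfies $\exists(a,c)$ if $m=qa$ for some $q:P'\rto X$ that satisfies $c$.

\begin{theorem}\label{thm:sqpo}
Let $\bfC$ be a quasi-topos.
\begin{enumerate}
\item \textbf{Closure:} If all the $\rho_j$ are AGREE-type, so is every $\rho_\mu$, up to isomorphism. The same holds for SqPO-type rules.
\item \textbf{Arbitrary matches:} Let $r_1,\dots,r_n$ be spans. Let $\mu$ range over the disjoint union of the classes $\Min((r_n)_{e_n},\dots,(r_1)_{e_1})$, for all choices of quotient rules. For every $X$, the SqPO derivations from $X$ by $r_1,\dots,r_n$ along arbitrary admissible morphisms correspond bijectively to the pairs $(\mu,\ s:S_\mu\rto X)$. The track of the derivation is the span of the SqPO step of $O_\mu\leftarrow K_\mu\to S_\mu$ along $s$.
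\item \textbf{Conditions:} Let the $\rho_j$ be AGREE-type, let $\mu\in\Min(\vec\rho)$, and let $c$ be a nested condition over some $I_j$. There is a nested condition $c_\mu$ over $S_\mu$ such that any $s:S_\mu\rto X$ satisfies $c_\mu$ iff the occurrence $m_j$ of the corresponding derivation satisfies $c$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sqpo}.
\end{proof}

By part 3, the bijection of Theorem~\ref{thm:main} restricts to AGREE and SqPO rules with application conditions. For finite rules and conditions in $\mathbf{Graph}$ or $\mathbf{SGraph}$, the conditions $c_\mu$ constructed in the proof are finite, by Remark~\ref{rem:fin}.

For two SqPO-type rules we recover the theorem of~\cite{bhk21}, without finitarity. There the input of the composite rule is the $\cM$-image of $I_1+_{K_1}\bar K_1\to X_0$, where $\bar K_1$ is the preimage in $\bar X_0$ of $I_2\vee O_1\rto X_1$. By stability of joins, $\bar K_1=(I_2\times_{X_1}\bar X_0)\vee K_1$, so this image is the core.

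In part 2, the given rules are matched arbitrarily and the composite rules by regular monomorphisms. No other choice of composite rules removes this asymmetry.

\begin{proposition}\label{prop:sharp}
In each of the following settings there are spans $r_1,r_2$ whose two-step SqPO rewrite relation on isomorphism classes of objects is not the one-step relation of any family of spans:
\begin{enumerate}
\item $\mathbf{Set}$, with all admissible morphisms as matches;
\item $\mathbf{SGraph}$, with all monomorphisms as matches.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Let $r_1=r_2=(\varnothing\leftarrow\varnothing\to1)$. Two steps take $2$ to $\varnothing$. A span that does this in one step has $O=\varnothing$, hence $K=\varnothing$. All its matches are then admissible, so it applies to $1$. But there is no two-step derivation from $1$.

2. Let $D$ be the edgeless graph on two vertices, and let $E$ be $D$ with one edge from the first vertex to the second. The rule $r_1=(E\leftarrow D=D)$ inserts an edge unless it is present, and $r_2=(D=D\to E)$ deletes one edge that is not a loop. Two steps can take $D$ to $D$. They take the full relation $F$ on two vertices only to non-symmetric relations. A span that takes $D$ to $D$ consists of edgeless graphs, and the same map on vertices matches it monically into $F$. Since its input has no edges, the FPC is again a full relation. Since its output has no edges, the result is symmetric. \qed
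\end{proof}

\section{Concurrency theorem for non-linear DPO rewriting}

We use the semantics of~\cite{bhk21}. A \emph{DPO step} of a span $O\leftarrow K\to I$ from $X$ consists of $\cM$-morphisms $I\rto X$ and $K\rto\bar X$ and a morphism $\bar X\to X$ exhibiting $X$ as $I+_K\bar X$. Its result is $O+_K\bar X$. An \emph{overlap} $\mu$ of $r_2$ with $r_1$ consists of a jointly epic cospan $I_2\rto J\leftarrowtail O_1$ and pushout complements $K_j\rto\bar K_j\to J$, so that $J=I_2+_{K_2}\bar K_2=O_1+_{K_1}\bar K_1$. Put $O_{21}=O_2+_{K_2}\bar K_2$, $I_{21}=I_1+_{K_1}\bar K_1$ and $K_{21}=\bar K_2\times_J\bar K_1$. The composite rule $r_\mu=(O_{21}\leftarrow K_{21}\to I_{21})$ is the composite of the two spans
\begin{equation}\label{eq:zig}
O_{21}\leftarrow\bar K_2\to J\leftarrow\bar K_1\to I_{21}.
\end{equation}
All such data are taken up to compatible isomorphisms that fix $r_1$, $r_2$ and the object being rewritten.

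A category with pullbacks is \emph{rm-adhesive} if pushouts along regular monomorphisms exist and are van Kampen~\cite{gl}. In~\cite{bhk21} this property is invoked in the proof of analysis. It turns out to be unnecessary for analysis and equivalent to compatibility.

\begin{theorem}\label{thm:dpo}
Let $\bfC$ be a quasi-topos, $r_1,r_2$ spans, and $X_0$ an object.
\begin{enumerate}
\item \textbf{Synthesis:} Every two-step DPO derivation $d$ from $X_0$ determines a pair $\Syn(d)$ of an overlap $\mu$ and a DPO step of $r_\mu$ from $X_0$ with the same result.
\item \textbf{Analysis:} Every such pair $p$ determines a two-step DPO derivation $\An(p)$ with the same result, and $\An\circ\Syn=\id$.
\item \textbf{Compatibility:} The map $\Syn$ is bijective for all $r_1$, $r_2$ and $X_0$ if and only if $\bfC$ is rm-adhesive.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:dpo}, which also describes the image of $\Syn$ in general. Part 1 and the ``if'' half of part 3 are already in~\cite{bhk21}.
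\end{proof}

For an example in $\mathbf{SGraph}$, let $X_0$ have vertices $v,b,b'$ and edges $v\to b$ and $v\to b'$. Let $r_1$ merge $b$ and $b'$, and let $r_2$ split the merged vertex into $a$ and $a'$. There are three such derivations, since $v$ may keep edges to any non-empty subset of $\{a,a'\}$. The composite rule has $K_{21}=\{a,a'\}\times\{b,b'\}$. It has nine steps at this match, since a non-empty subset is now chosen separately for $b$ and for $b'$.

\section{Conclusion and outlook}

In every quasi-topos, PBPO$^+$ rules have an associative composition that satisfies a bijective concurrency theorem. This covers AGREE rewriting and SqPO rewriting along arbitrary matches. For non-linear DPO rewriting, the corresponding bijection characterizes the rm-adhesive quasi-topoi.

Theorems~\ref{thm:main} and~\ref{thm:assoc}, with Remark~\ref{rem:fin}, are the ingredients needed for rule algebras and tracelet analysis~\cite{behr19,tracelets} of finite PBPO$^+$ systems. For computations, the main obstacle is the size of the context types, which can grow exponentially in one composition, as the example in Section~\ref{sec:rew} shows. It would be useful to find classes of rules beyond AGREE for which they stay small.

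\appendix

\section{Auxiliary properties of derivations}

\subsection{Proof of Lemma~\ref{lem:res}}\label{app:res}

Part 1 follows by induction from~\eqref{eq:track}. If $Y_{j-1}'=h^*Y_{j-1}$, then its morphism to $I_j'$ is the composite $Y_{j-1}'\to Y_{j-1}\to I_j'$, and so $Y_j'=K_j'\times_{I_j'}h^*Y_{j-1}=h^*Y_j$.

Part 2 is trivial for $n=0$. Suppose that $X_{j-1}=S_{j-1}+_{s^*Y_{j-1}}Y_{j-1}$. Pulling this pushout back along $\bar X_{j-1}\to X_{j-1}$ gives $\bar X_{j-1}=\bar S_{j-1}+_{s^*Y_j}Y_j$. By~\eqref{eq:po} we have $X_j=S_j+_{\bar S_{j-1}}\bar X_{j-1}$. Pasting the two gives $X_j=S_j+_{s^*Y_j}Y_j$.

For part 3, note that $s'$ is a pullback of $s$, so $s'\in\cM$. Suppose that $h_{j-1}$ is defined and invertible over $s_{j-1}$, with lift $s'_{j-1}$.
\begin{itemize}
\item Since $m_j$ factors through $s_{j-1}$, the morphism $h_{j-1}$ is invertible over $m_j$. So $h_j$ is defined. Then $s_j'$ is defined as well, and $h_js_j'=s_j$.
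\item The preimage of $S_j$ in $\bar X_{j-1}$ is $\bar S_{j-1}$, because~\eqref{eq:po} is here a pushout along an $\cM$-morphism. The preimage of $\bar S_{j-1}$ in $\bar X'_{j-1}$ is again $\bar S_{j-1}$, because $h_{j-1}^*S_{j-1}=S_{j-1}$.
\item Hence $h_j^*S_j\rto X_j'$ pulls back to $\bar S_{j-1}\rto\bar X_{j-1}'$. By Lemma~\ref{lem:factor}, applied to $X_j'=S_j+_{\bar S_{j-1}}\bar X_{j-1}'$, it factors through $s_j'$. The reverse inclusion follows from $h_js_j'=s_j$.
\end{itemize}
So $h_j$ is invertible over $s_j$ with lift $s_j'$, which completes the induction. Finally, $s'^*h^*d=(hs')^*d=s^*d$. \qed

\subsection{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

Let $\mu$ be a minimal derivation from $S$, and let $\sigma^*\mu=\mu$. Each $\sigma_j$ is an endomorphism of $S_j$. Put $E_j=\Eq(\sigma_j,\id)\rto S_j$.
\begin{itemize}
\item Since $\alpha_j\sigma_{j-1}=\alpha_j$, uniqueness of lifts gives $\sigma_{j-1}m_j=m_j$. So $m_j$ factors through $E_{j-1}$.
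\item The induced endomorphism $\bar\sigma$ of $\bar S_{j-1}=S_{j-1}\times_{I_j'}K_j'$ is $\sigma_{j-1}\times\id$. So $\bar E=\Eq(\bar\sigma,\id)$ is the preimage of $E_{j-1}$, and $K_j\to\bar S_{j-1}$ factors through $\bar E$.
\item Let $x:W\rto\bar S_{j-1}$ be the preimage of $E_j$ under $q:\bar S_{j-1}\to S_j$. Then $q\bar\sigma x=\sigma_jqx=qx$. Apply Lemma~\ref{lem:kernel} to $\bar E$, $x$ and $y=\bar\sigma x$. Both members of the join lie in $x^*\bar E$, so $x$ factors through $\bar E$.
\end{itemize}
Thus, in each span $S_j\leftarrow\bar S_{j-1}\to S_{j-1}$, the preimage of $E_j$ is mapped into $E_{j-1}$. Start from $m_j$ and apply this to the steps $j-1,\dots,1$. It follows that every morphism~\eqref{eq:core} factors through $E_0$. So $E_0$ contains the core, which is $S$, and $\sigma=\id$. \qed

\section{Proof of Proposition~\ref{prop:univ}}\label{app:univ}

We use induction on $n$. For $n=0$ take $z=\eta_S:S\rto T(S)$.

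For $n>0$, let $\mu$ consist of a derivation $\mu'$ of length $n-1$ followed by a match $a:S_{n-1}\to I'$, where $t:I\to I'$ belongs to $\rho_n$. Let $(Z',z',u')$ be a universal context of $\mu'$, and let $y:Y\to Z'$ be the right leg of the track of $u'$. Let $\kappa:K\rto Y$ be the pullback of $z'$ along $y$. By Lemma~\ref{lem:res}(1), $K$ is the apex of the track of $\mu'$. Let $b$ be the composite $K\to S_{n-1}\xrightarrow{a}I'$.

\paragraph{Description of the extensions.}
Fix $s:S\rto X$. An extension of $\mu$ along $s$ consists of an extension of $\mu'$ and a match $\alpha:X_{n-1}\to I'$ with $\alpha s_{n-1}=a$. The former is $f^*u'$ for a unique $f:X\to Z'$ that is invertible over $z'$ with lift $s$. By Lemma~\ref{lem:res},
\[
X_{n-1}=S_{n-1}+_Kf^*Y .
\]
So the morphisms $\alpha$ with $\alpha s_{n-1}=a$ correspond to the morphisms $\beta:f^*Y\to I'$ such that
\begin{itemize}
\item[(A)] the restriction of $\beta$ to $K$ is $b$.
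\end{itemize}
Since $a$ is a match, the composite $a^*I\rto\alpha^*I\to I$ is invertible. Hence $\alpha$ is a match iff $a^*I\rto\alpha^*I$ is invertible, i.e., iff $\alpha^*I\to X_{n-1}$ factors through $s_{n-1}$. By Lemma~\ref{lem:factor}, this holds iff
\begin{itemize}
\item[(B)] $\beta^*I\to f^*Y$ factors through $K$.
\end{itemize}

\paragraph{Construction of $Z$.}
Consider the composable pairs
\[
K\xrightarrow{\langle\id,b\rangle}K\times I'\xrightarrow{\kappa\times\id}Y\times I',\qquad
K\times I\xrightarrow{\kappa\times\id}Y\times I\xrightarrow{\id\times t}Y\times I' .
\]
The first morphism of each pair is monic, and right adjoints preserve monomorphisms. So we may define a subobject of $Y\times I'$ by
\[
Q=\Pi_{\kappa\times\id}(K)\;\cap\;\Pi_{\id\times t}(K\times I).
\]
By adjunction, $\langle v,\beta\rangle:V\to Y\times I'$ factors through $Q$ iff
\begin{itemize}
\item[(A$'$)] the restriction of $\beta$ to $v^*K$ is $v^*K\to K\xrightarrow{b}I'$, and
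\item[(B$'$)] $\beta^*I\to V$ factors through $v^*K$.
\end{itemize}
If $v=\kappa v_0$, these conditions say only that $\beta=bv_0$. So $Q\to Y$ is invertible over $\kappa$. Define
\[
p:Z=\Pi_yQ\to Z'.
\]
By Beck--Chevalley, $z'^*Z$ is the dependent product of $\kappa^*Q\cong K$ along $K\to S$, and this is $S$. So $p$ is invertible over $z'$. Let $z:S\rto Z$ be the lift.

\paragraph{Universal property.}
A morphism $g:X\to Z$ is invertible over $z$ with lift $s$ iff $f=pg$ is invertible over $z'$ with lift $s$. For such an $f$, the projection $v:f^*Y\to Y$ has $v^*K=K$, so (A$'$) and (B$'$) become (A) and (B). By adjunction, the morphisms $g$ with $pg=f$ correspond bijectively to the morphisms $f^*Y\to Q$ over $Y$. These are the $\beta$ satisfying (A) and (B). Hence the morphisms $g$ that are invertible over $z$ with lift $s$ correspond bijectively to the extensions of $\mu$ along $s$.

Let $u$ be the extension that corresponds to $g=\id_Z$, with last match $\alpha_u$ given by $\beta_u:p^*Y\to I'$. By naturality of the adjunction, a general $g$ corresponds to the composite $f^*Y\to p^*Y\xrightarrow{\beta_u}I'$, hence to the match $\alpha_ug_{n-1}$. The first $n-1$ steps of its extension are $f^*u'=g^*p^*u'$. So the extension that corresponds to $g$ is $g^*u$. \qed

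\section{Proof of the PBPO$^+$-type concurrency theorem}\label{app:main}

\subsection{``Synthesis'' part}
The restriction of $d$ to its core is minimal. So the core is represented by some $s:S_\mu\rto X$ with $s^*d=\mu\in\Min(\vec\rho)$. Proposition~\ref{prop:univ} gives $g:X\to Z_\mu$, invertible over $z_\mu$, with $g^*u_\mu=d$. By definition, such a $g$ is a match of $\rho_\mu$.

\subsection{``Analysis'' part}
Let $g$ be a match of $\rho_\mu$. By Lemma~\ref{lem:res}(3), $g^*u_\mu$ is defined and extends $\mu$ along the occurrence $m_g$. By Lemma~\ref{lem:res}(1) and (2), its track is
\begin{equation}\label{eq:res}
O_\mu+_{K_\mu}g^*Y_\mu\;\leftarrow\;g^*Y_\mu\;\to\;X .
\end{equation}
This is the span of the step of $\rho_\mu$ along $g$.

\subsection{``Compatibility'' part}
It remains to prove injectivity. Let $g^*u_\mu=d=g'^*u_{\mu'}$. Then $m_g^*d=\mu$ and $m_{g'}^*d=\mu'$ are minimal, so $m_g$ and $m_{g'}$ both represent the core of $d$. Thus $m_g=m_{g'}\sigma$ for an isomorphism $\sigma$, and $\sigma^*\mu'=\mu$. By the choice of representatives, $\mu=\mu'$. By Lemma~\ref{lem:rigid}, $\sigma=\id$. The uniqueness in Proposition~\ref{prop:univ} now gives $g=g'$. \qed

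\subsection{Proof of Theorem~\ref{thm:assoc}}\label{app:assoc}

Let $k$ be the length of $\vec\rho\,'$. By Theorem~\ref{thm:main}, the $\vec\tau$-block of a derivation $d\in\Der_{\vec\rho}(X)$ is $g^*u_\nu$ for a unique $\nu$ and a unique $g\in\Mat_{\tau_\nu}(X_k)$. Replace the block by the step along $g$, identifying the results by~\eqref{eq:res}. This gives a track-preserving bijection
\[
\Der_{\vec\rho}(X)\to\coprod_\nu\Der_{(\vec\rho\,'',\tau_\nu,\vec\rho\,')}(X),\qquad d\mapsto d^\flat ,
\]
with two properties.
\begin{itemize}
\item \emph{If $h^*(d^\flat)$ is defined, then so is $h^*d$, and $(h^*d)^\flat=h^*(d^\flat)$.} Indeed, $gh_k$ is then a match of $\tau_\nu$, so $h_k^*(g^*u_\nu)=(gh_k)^*u_\nu$ is defined. The block and the single step induce the same morphism on their results, namely $O_\nu+_{K_\nu}(gh_k)^*Y_\nu\to O_\nu+_{K_\nu}g^*Y_\nu$. So the later steps agree too.
\item \emph{If $s$ supports $d$, then it supports $d^\flat$.} Indeed, $s_k$ supports the block, so it contains the core $m_g$ of the block. Hence $gs_k$ is a match, and the later steps agree as before.
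\end{itemize}
So $d$ and $d^\flat$ have the same supports, and $\flat$ preserves and reflects minimality and isomorphism. This gives the bijection of the theorem.

Let $\mu\in\Min(\vec\rho)$. By the two properties, $d$ extends $\mu$ along $s$ iff $d^\flat$ extends $\mu^\flat$ along $s$. With Lemma~\ref{lem:res}(3), they also give $(h^*u_\mu)^\flat=h^*(u_\mu^\flat)$ for every $h$ that is invertible over $z_\mu$. Hence $(Z_\mu,z_\mu,u_\mu^\flat)$ is a universal context of $\mu^\flat$. Since $\flat$ preserves tracks, the two composite rules are isomorphic. \qed

\section{Proof of the SqPO- and AGREE-type concurrency theorem}\label{app:sqpo}

\subsection{``Closure'' part}
Let the rules be AGREE-type, and let $\mu\in\Der_{\vec\rho}(S)$ have occurrences $m_j$. Then $\mu$ has \emph{exactly one} extension $d$ along each $s:S\rto X$. Indeed, the $j$th occurrence of $d$ must be the $\cM$-morphism $s_{j-1}m_j$. This determines a match $\alpha_j$, and $\alpha_js_{j-1}$ is the unique match with occurrence $m_j$. Consequently, for each $s$ exactly one $g:X\to Z_\mu$ is invertible over $z_\mu$ with lift $s$. The morphism $\eta_S$ has the same property, so $z_\mu\cong\eta_S$.

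Now let the rules be SqPO-type. We show by induction on $j$ that $s^*Y_j\rto Y_j\to X$ is an FPC of $s^*Y_j\to S\rto X$. This is trivial for $j=0$. For the inductive step, we have
\[
\bar X_{j-1}=\Pi_{s_{j-1}m_j}K_j=\Pi_{s_{j-1}}\bar S_{j-1}.
\]
The pushout in Lemma~\ref{lem:res}(2) is a pullback, so $\kappa:s^*Y_{j-1}\rto Y_{j-1}$ is the pullback of $s_{j-1}$ along $Y_{j-1}\to X_{j-1}$. By Beck--Chevalley, $Y_j=\Pi_\kappa(s^*Y_j)$ over $Y_{j-1}$. Thus $Y_j$ is an FPC of $s^*Y_j\to s^*Y_{j-1}\rto Y_{j-1}$, and horizontal composition completes the induction. For $d=u_\mu$, this says that $\rho_\mu$ is SqPO-type.

\subsection{``Arbitrary matches'' part}
Factor $m:I\to X$ as $m=m'e$, with $e:I\to E$ epic and $m'\in\cM$. Then $\Pi_m=\Pi_{m'}\Pi_e$, and the counit $m'^*\Pi_{m'}\to\id$ is invertible. So $m$ is admissible iff $e$ is. In that case
\[
\Pi_mK=\Pi_{m'}K_e,\qquad O+_K\Pi_mK=O_e+_{K_e}\Pi_{m'}K_e .
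\]
Thus the admissible morphisms $m$ correspond bijectively to the pairs of a quotient rule $r_e$ and an $\cM$-morphism $m':E\rto X$, and corresponding steps have the same span. Apply this to each of the $n$ steps, then use Theorem~\ref{thm:main} and the closure part.

\subsection{``Conditions'' part}
We use induction on $c$, for all $\vec\rho$, $j$ and $\mu$ at once. Negations and disjunctions are translated componentwise. Let $c=\exists(a,c')$ with $a:I_j\rto P$. Let $\vec\rho^{\,+}$ be $\vec\rho$ with the SqPO-type identity rule on $P$ inserted just before the $j$th step. Its derivations are the pairs $(d,q)$ with $d\in\Der_{\vec\rho}(X)$ and $q:P\rto X_{j-1}$. For $\nu=(d_\nu,q_\nu)\in\Min(\vec\rho^{\,+})$, let $c'_\nu$ be the translation of $c'$ at the inserted step. Put
\[
c_\mu=\bigvee_{(\nu,v)}\exists(v,c_\nu').
\]
Here $\nu$ ranges over those elements for which $q_\nu a$ is the $j$th occurrence of $d_\nu$, and $v:S_\mu\rto S_\nu$ over the morphisms with $v^*d_\nu=\mu$. Let $d$ be the extension of $\mu$ along $s$.
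\begin{itemize}
\item Suppose that $m_j=qa$, where $q$ satisfies $c'$. Let $s':S_\nu\rto X$ be the core of $(d,q)$, with $s'^*(d,q)=\nu$. It supports $d$, whose core is $s$. So $s=s'v$ with $v\in\cM$ and $v^*d_\nu=\mu$. The equation $m_j=qa$ restricts to $\nu$ because $s'_{j-1}$ is monic. By induction, $s'$ satisfies $c'_\nu$. So $s$ satisfies $c_\mu$.
\item Suppose that $s=s'v$ for an index $(\nu,v)$, where $s'$ satisfies $c_\nu'$. Let $(d',q)$ be the extension of $\nu$ along $s'$. Then $s^*d'=\mu$, so $d'=d$ by uniqueness of extensions. Moreover $qa=m_j$, and $q$ satisfies $c'$ by induction. So $m_j$ satisfies $c$. \qed
\end{itemize}

\section{Proof of the DPO-type concurrency theorem}\label{app:dpo}

\subsection{``Synthesis'' part}
Let $d$ have spans $X_2\leftarrow\bar X_1\to X_1\leftarrow\bar X_0\to X_0$. Put
\[
J=I_2\vee O_1\rto X_1,\quad \bar K_1=J\times_{X_1}\bar X_0,\quad\bar K_2=J\times_{X_1}\bar X_1,\quad Y=\bar X_1\times_{X_1}\bar X_0 .
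\]
Pulling back the two pushouts with vertex $X_1$ along $J\rto X_1$ shows that $(J,\bar K_1,\bar K_2)$ is an overlap $\mu$. By pushout decomposition,
\[
X_1=J+_{\bar K_1}\bar X_0=J+_{\bar K_2}\bar X_1,\quad X_0=I_{21}+_{\bar K_1}\bar X_0,\quad X_2=O_{21}+_{\bar K_2}\bar X_1 .
\]
Pull back the first of these pushouts along $\bar X_1\to X_1$ and the second along $\bar X_0\to X_1$. This gives $\bar X_1=\bar K_2+_{K_{21}}Y$ and $\bar X_0=\bar K_1+_{K_{21}}Y$, where $K_{21}\rto Y$ is a pullback of $J\rto X_1$. So the spans of $d$ are the image of~\eqref{eq:zig} under the functor
\[
F=(-)+_{K_{21}}Y
\]
on objects under $K_{21}$. In particular, $Y$ defines a DPO step of $r_\mu$ from $X_0=FI_{21}$ to $X_2=FO_{21}$. Put $\Syn(d)=(\mu,Y)$.

\subsection{``Analysis'' part}
Let $\mu$ be an overlap, and let $K_{21}\rto Y$ define a DPO step of $r_\mu$ from $X_0$. Apply $F$ to~\eqref{eq:zig}. Each $V\to FV$ is in $\cM$, and each arrow of~\eqref{eq:zig} forms a pushout square with its image. Pasting these four pushouts with the four that define~\eqref{eq:zig} gives a two-step DPO derivation $\An(\mu,Y)$ from $X_0$ to $FO_{21}$. By the description of $d$ above, $\An\circ\Syn=\id$.

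\subsection{``Compatibility'' part}
Synthesis applied to $\An(\mu,Y)$ recovers $J$, because $J\to FJ$ is in $\cM$ and the cospan is jointly epic. It recovers $\bar K_1$ and $\bar K_2$, because pushouts along $\cM$-morphisms are pullbacks. Together with $\An\circ\Syn=\id$, this shows that $(\mu,Y)$ is in the image of $\Syn$ iff the comparison morphism
\begin{equation}\label{eq:cmp}
Y\to F\bar K_2\times_{FJ}F\bar K_1
\end{equation}
is invertible.

Suppose that $\bfC$ is rm-adhesive. Consider the cube with top face $F\bar K_2=\bar K_2+_{K_{21}}Y$ and bottom face $FJ=J+_{\bar K_1}F\bar K_1$. The two vertical faces that contain $K_{21}$ are pullbacks, one by definition and one as a pushout along an $\cM$-morphism. By the van Kampen property the other two are pullbacks, so~\eqref{eq:cmp} is invertible.

Conversely, suppose that~\eqref{eq:cmp} is always invertible. A quasi-topos is rm-adhesive iff its regular subobjects are closed under binary union (\cite{jls}; see~\cite[Thm.~B]{gl}). So let $A$ and $B$ be $\cM$-subobjects of some object, and let $X=A\vee B$. It suffices to show that $X=A+_{A\cap B}B$, since then $X$ is contained in every subobject that contains $A$ and $B$.

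As in~\cite[Sec.~4]{gl}, form $D=X+_AX$, with injections $\iota_0,\iota_1$ and codiagonal $\nabla:D\to X$, and put $N=\nabla^*B\rto D$. We claim that $\nabla$ exhibits
\begin{equation}\label{eq:fold}
X=B+_ND .
\end{equation}
Let $f:D\to W$ and $g:B\to W$ agree on $N$. Both $\iota_0$ and $\iota_1$ map $B$ into $N$, so $f\iota_0$ and $f\iota_1$ both restrict to $g$ on $B$. They also agree on $A$. Since $A$ and $B$ are jointly epic in $X$, we get $f\iota_0=f\iota_1$. This morphism is the required factorization, and it is unique because $\nabla$ is epic.

Now take $r_1=(B\leftarrow N=N)$ and $r_2=(N=N\to B)$, with the overlap $J=B$ and $\bar K_1=\bar K_2=N$. Then $I_{21}=O_{21}=N$ and $K_{21}=N\times_BN$. Let
\[
Y=(N\times_BN)+_ND
\]
be the pushout of $N\rto D$ along the diagonal of $N$. Then $K_{21}\to Y$ is in $\cM$. Both projections $K_{21}\to N$ are retractions of the diagonal, so $F\bar K_1=F\bar K_2=D$. In particular, $Y$ defines a DPO step of $r_\mu$ from $X_0=D$. By~\eqref{eq:fold}, $FJ=X$. The invertibility of~\eqref{eq:cmp} therefore says that
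\[
D\times_XD=(N\times_BN)+_ND ,
\]
where $D$ is embedded diagonally (this is the square of~\cite[Lem.~2.5]{gl}). Pull this pushout back along $\langle\iota_0,\iota_1\rangle:X\to D\times_XD$.
\begin{itemize}
\item The diagonal $D$ pulls back to $\Eq(\iota_0,\iota_1)=A$, since a regular monomorphism is the equalizer of its cokernel pair.
\item The subobject $N\times_BN$ is the preimage of $B$ under $D\times_XD\to X$, so it pulls back to $B$.
\item Their intersection $N$ pulls back to $A\cap B$.
\end{itemize}
Hence $X=A+_{A\cap B}B$, and $\bfC$ is rm-adhesive. \qed

\end{document}
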